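\documentclass{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal A}\newcommand\cE{\mathcal E}\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}\newcommand\cS{\mathcal S}\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}\newcommand\cZ{\mathcal Z}
\newcommand\CC{\mathbb C}\newcommand\PP{\mathbb P}\newcommand\QQ{\mathbb Q}
\newcommand\TT{\mathbb T}\newcommand\ZZ{\mathbb Z}
\newcommand\gm{\mathbb G_{\mathrm m}}\newcommand\ga{\mathbb G_{\mathrm a}}
\newcommand\GL{\mathrm{GL}}\newcommand\CH{\operatorname{CH}}
\newcommand\Mbar{\overline{\mathcal M}}\newcommand\Mtilde{\widetilde{\mathcal M}}
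\newcommand\MS{\widetilde{\mathcal M}^{\mathcal S}_{g,n}}

\begin{document}

\title{The Chow ring of the moduli stack of curves with simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stack $\MS$ of pointed curves with ample log dualizing sheaf and singularities in an open class $\cS$ of plane curve singularities. If $\cS$ consists of simple (ADE) singularities, we describe its Chow ring and its cohomology in terms of moduli of Deligne--Mumford stable curves, for all $g$ and $n$, after inverting the orders of the Weyl groups. In particular, the localization sequence for $\Mbar_{g,n}\subset\MS$ is short exact and the cohomology of $\MS$ is pure. We then show that purity characterizes the simple singularities: it fails for every other class as soon as $g\geq5$.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Mumford \cite{Mum}, the Chow ring of $\Mbar_{g,n}$ has been the natural setting for enumerative questions about families of curves. The equivariant theory of Edidin and Graham \cite{EG} gives it an integral structure, which also records the automorphisms of the curves.

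With rational coefficients, much is known in low genus, from Faber's computation for $\Mbar_3$ \cite{Fab} to the results of Canning and Larson \cite{CL}. Integral results are fewer. They include $\Mbar_2$ (\cite{Lar}, \cite{DLV}), $\Mbar_{2,1}$ \cite{DLPV}, $\Mbar_{1,n}$ for small $n$ \cite{BDL}, $\mathcal M_3$ \cite{Bis}, and $\Mbar_3$ with $6$ inverted \cite{Per2}. Several of these follow one plan: allow singularities worse than nodes, compute the Chow ring of the larger stack, and divide by the classes supported on the added locus. For this purpose Pernice \cite{Per} introduced the stack $\Mtilde^r_{g,n}$ of $A_r$-stable curves and described its loci of $A_h$-singularities, in the hope of making such computations systematic. Outside low genus, one would like to know exactly what is added to the Chow ring, and how bad the singularities are allowed to be.

The purpose of this paper is to answer these questions for plane curve singularities. Suppose first that the class $\cS$ of allowed singularities contains only simple ones. We stratify $\MS$ by the list $\tau=(\sigma_1,\dots,\sigma_s)$ of non-nodal singularities. For each stratum we construct a gluing morphism that serves as a tubular neighbourhood. Once the orders of the Weyl groups are inverted, these morphisms present the Chow ring as an iterated fibre product, and no class supported on a stratum is lost (Theorem~\ref{thm:main}). For $\Mtilde^r_{g,n}$ it is enough to invert $(r+1)!$, whatever the genus. Rationally we obtain
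\[
\CH^k(\MS)_\QQ\simeq\bigoplus_\tau\Big(\CH^*(\Mbar_\tau)_\QQ[\theta_1,\dots,\theta_s]\Big)^{\Gamma_\tau}_{k-\mu(\tau)},
\]
where $\Mbar_\tau$ is a disjoint union of products of stacks $\Mbar_{h,m}$, the group $\Gamma_\tau$ permutes branches, and $\mu(\tau)$ is the total Milnor number. The same formula holds in cohomology, which is therefore pure, although $\MS$ is in general not separated. Conversely, if $\cS$ contains a non-simple singularity and $g\geq5$, the cohomology is impure in infinitely many degrees (Theorem~\ref{thm:converse}). So no formula of this kind exists beyond the ADE list.

Some of the ingredients are due to others. The description of the strata extends \cite[Section 4]{Per} and is a form of van der Wyck's crimping \cite{vdW}. The curves that we glue are Pinkham's \cite{Pin}; they appear as tails in \cite{Has} and as atoms in \cite{AFSW} and \cite{GMP}. The use of Euler classes goes back to Atiyah--Bott \cite{AB} and Kirwan \cite{Kir}, and it underlies the patching method of \cite{DLV} and \cite{DLPV}. Our results compare $\MS$ with the stacks of stable curves. They do not compute the Chow ring of $\Mbar_{g,n}$ itself in any new case.

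\subsection*{Outline of the paper}
In Section~\ref{sec:1} we introduce $\MS$ and, for simple singularities, its stratification by type.

Section~\ref{sec:2} contains two independent preliminary results. The first is a patching lemma. The second describes the moduli of nodal curves with tangent vectors.

In Section~\ref{sec:3} we describe the strata and construct the gluing morphisms. In Section~\ref{sec:4} we deduce the description of the Chow ring and of the cohomology.

Finally, Section~\ref{sec:5} treats the non-simple singularities. We find a non-constant unit on a fixed locus of $\gm$, and use it to produce impure classes.

\section{$\cS$-stable curves and simple singularities}\label{sec:1}

We work over $\CC$ and fix $g,n$ with $2g-2+n>0$. A \emph{singularity} is the isomorphism class of a ring $\CC[[x,y]]/(f)$ with $f$ nonzero, reduced and of order at least $2$.

\begin{definition}
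A set $\cS$ of singularities containing the node is an \emph{open class} if the following holds. For every flat morphism $C\to S$ of schemes of finite type whose fibres are reduced curves, the closed points of $C$ where the fibre is smooth or has a singularity in $\cS$ form a Zariski open set.

An $n$-pointed curve $(C,p_1,\dots,p_n)$ is \emph{$\cS$-stable} if $C$ is proper, reduced and connected with singularities in $\cS$, the $p_i$ are distinct smooth points, and $L=\omega_C(\sum p_i)$ is ample. We denote by $\MS$ the stack of such curves of arithmetic genus $g$.
\end{definition}

The class $\{A_1,\dots,A_r\}$ gives $\Mtilde_{g,n}^r$. Other examples are the class of all simple singularities and the class of all singularities.

\begin{proposition}\label{prop:quotient}
We have $\MS\simeq[X/\GL_N]$, where $X$ is a smooth quasi-projective scheme parametrizing $\cS$-stable curves with a basis of $H^0(L^{\otimes4})$.
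\end{proposition}

\begin{proof}
For every subcurve $Y$, ampleness and adjunction give $\deg L|_Y\geq\max(1,2p_a(Y)-2)$. Hence $\deg L^{\otimes4}|_Y\geq2p_a(Y)+1$, and this inequality for all $Y$ implies that $L^{\otimes4}$ is very ample \cite[Theorem 1.1]{CFHR}. Moreover $H^1(L^{\otimes4})=0$, because $\omega_C\otimes L^{\otimes-4}$ has negative degree on every component. The Hilbert scheme construction of \cite[Section 2]{Per} now applies without change. Smoothness holds because reduced locally planar curves are unobstructed.
\end{proof}

From here to the end of Section~\ref{sec:4}, we assume that $\cS$ consists of simple singularities. We refer to \cite{GLS} for the standard facts about them. Each one has a weighted homogeneous equation $f_\sigma$, of degree $d$ say. If $T_\sigma\subset\CC[x,y]$ is a graded complement of the Jacobian ideal, then $f_\sigma+h=0$, with $h\in T_\sigma$, is a miniversal deformation. The dimension $\mu(\sigma)$ of $T_\sigma$ is the subscript in the name of $\sigma$. We call \emph{weights} of $\sigma$ the numbers $d-\deg h$, for $h$ in a homogeneous basis of $T_\sigma$.
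\[
\begin{array}{c|c|c|l}
\sigma&f_\sigma&(\deg x,\deg y)&\text{weights}\\ \hline
A_r&y^2-x^{r+1}&(2,r+1)&4,6,\dots,2r+2\\
D_r&xy^2-x^{r-1}&(2,r-2)&2,4,\dots,2r-2\text{ and }r\\
E_6&y^3-x^4&(3,4)&2,5,6,8,9,12\\
E_7&y^3-x^3y&(2,3)&1,3,4,5,6,7,9\\
E_8&y^3-x^5&(3,5)&1,4,6,7,9,10,12,15
\end{array}
\]

\begin{remark}\label{rem:weights}
All weights are positive. Up to a common factor $2$, $1$ or $1/2$, they are the degrees of the Weyl group $W_\sigma$. As $|W_\sigma|$ is even and is the product of the degrees, the weights are invertible wherever $|W_\sigma|$ is.
\end{remark}

\begin{definition}
A \emph{type} is a finite unordered list $\tau=(\sigma_1,\dots,\sigma_s)$ of non-nodal singularities in $\cS$, with repetitions allowed. We set $T_\tau=\bigoplus T_{\sigma_j}$ and $\mu(\tau)=\dim T_\tau$. We denote by $\cA_\tau\subset\MS$ the locus of curves whose list of non-nodal singularities is $\tau$. In particular $\cA_\emptyset=\Mbar_{g,n}$.
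\end{definition}

\begin{proposition}\label{prop:strata}
The locus $\cA_\tau$ is a smooth locally closed substack of codimension $\mu(\tau)$. In a smooth chart, it is the zero fibre of the morphism to $T_\tau$ which classifies the deformation of the non-nodal singularities. The nearby curves outside $\cA_\tau$ have types with smaller $\mu$.
\end{proposition}

\begin{proof}
The morphism to $T_\tau$ exists \'etale locally by Artin approximation. It is smooth because a reduced curve has no local-to-global obstructions.

It remains to see that for $0\neq h\in T_\sigma$ the singularities $\sigma'$ of the curve $f_\sigma+h=0$ satisfy $\sum\mu(\sigma')<\mu(\sigma)$. Using the grading, we can move $h$ close to $0$. By openness of versality, the Kodaira--Spencer map $T_\sigma\to\bigoplus T_{\sigma'}$ at $h$ is surjective. Its kernel contains the tangent vector to the $\gm$-orbit of $h$, which is nonzero because the weights are positive.
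\end{proof}

By quasi-compactness, only finitely many types occur. We list them as $\tau_0=\emptyset,\tau_1,\dots$ with $\mu$ non-decreasing. Then $\cU_j=\cA_{\tau_0}\cup\dots\cup\cA_{\tau_j}$ is open in $\MS$ for every $j$.

\section{Preliminary results}\label{sec:2}

\subsection{Patching along a tubular morphism}

Let $\Lambda$ be a subring of $\QQ$. We write $A^*$ for either the Chow ring \cite{EG} or the singular cohomology, with coefficients in $\Lambda$. In the second case we put $A^k=H^{2k}$ for $k\in\frac12\ZZ$.

We apply $A^*$ only to smooth quotient stacks. The stacks constructed below are quotients because they parametrize polarized curves with a torsor under a linear group and further rigidifying data. Their rational cohomology has a mixed Hodge structure \cite{Del}, which we call \emph{pure} if $H^k$ has weight $k$ for all $k$.

We say that a morphism is an \emph{$A^*$-equivalence} if it induces an isomorphism on $A^*$. Affine bundles are $A^*$-equivalences, and so are their sections. If $U$ is unipotent, then $[Y/R]\to[Y/(U\rtimes R)]$ is a composition of affine bundles, so it is an $A^*$-equivalence too.

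We first recall the criterion of Atiyah and Bott, in a form that allows torsion.

\begin{lemma}\label{lem:euler}
Let $\cZ=[Y/R]$, and let $\gamma\colon\gm\to R$ be a central homomorphism acting trivially on $Y$. Let $\cN$ be a vector bundle on $\cZ$ on which the weights of $\gamma$ are invertible in $\Lambda$. Then its top Chern class $e(\cN)$ is not a zero divisor in $A^*(\cZ)$.
\end{lemma}

\begin{proof}
The homomorphism $R\times\gm\to R$ induces $a\colon\cZ\times B\gm\to\cZ$. The ring homomorphism $a^*\colon A^*(\cZ)\to A^*(\cZ)[\theta]$ is injective, since setting $\theta=0$ gives the identity. On each component of $\cZ$, the leading coefficient of the polynomial $a^*e(\cN)$ is the product of the weights. This is a unit, so $a^*e(\cN)$ is not a zero divisor, and neither is $e(\cN)$.
\end{proof}

The next statement refines the patching lemma of \cite{DLV}: the patching homomorphism is now a pullback.

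\begin{lemma}\label{lem:patch}
Let $i\colon\cA\hookrightarrow\cU$ be a smooth closed substack of codimension $m$, with complement $\cU^\circ$. Let $\cN\to\cZ$ be a vector bundle of rank $m$, and let $\cN^\circ$ be the complement of its zero section. Suppose that $\xi\colon\cN\to\cU$ is a morphism such that $\xi^{-1}(\cA)$ is schematically the zero section and $\cZ\to\cA$ is an $A^*$-equivalence. Then the homomorphism
\[
A^*(\cU)\longrightarrow A^*(\cU^\circ)\times_{A^*(\cN^\circ)}A^*(\cZ)
\]
is surjective. If $e(\cN)$ is not a zero divisor, it is bijective, $A^*(\cN^\circ)=A^*(\cZ)/(e(\cN))$, and the localization sequence of $\cA\subset\cU$ is short exact.
\end{lemma}

\begin{proof}
The morphism $\xi$ is transverse to $\cA$. Identifying $A^*(\cN)$ with $A^*(\cZ)$, we get a commutative diagram with exact rows
\[
\begin{tikzcd}
A^{*-m}(\cA)\arrow[r,"i_*"]\arrow[d,"\simeq"]&A^*(\cU)\arrow[r]\arrow[d,"\xi^*"]&A^*(\cU^\circ)\arrow[r,"\partial"]\arrow[d,"\xi^*"]&K\arrow[d,"\simeq"]\\
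A^{*-m}(\cZ)\arrow[r,"e(\cN)"]&A^*(\cZ)\arrow[r]&A^*(\cN^\circ)\arrow[r]&K'.
\end{tikzcd}
\]
For Chow rings $K=K'=0$. For cohomology, $K$ and $K'$ are the next terms of the Gysin sequences.

If $(\alpha,\beta)$ lies in the fibre product, then $\partial\alpha=0$, so $\alpha$ lifts to a class $\tilde\alpha$ on $\cU$. The difference $\beta-\xi^*\tilde\alpha$ is a multiple of $e(\cN)$, and we remove it by changing $\tilde\alpha$ by a class in the image of $i_*$. This proves surjectivity.

If $e(\cN)$ is not a zero divisor, then $\xi^*i_*$ is injective. Hence $i_*$ is injective, both connecting maps vanish, and $\xi^*$ is injective on the image of $i_*$. The other claims follow.
\end{proof}

\subsection{Nodal curves with tangent vectors}

Fix $h\geq0$, finite sets $P$ and $Q\neq\emptyset$, and integers $c_i\geq2$ for $i\in Q$. Consider connected nodal curves $D$ of genus $h$ with distinct smooth points $p_k$ ($k\in P$) and $q_i$ ($i\in Q$), and a nonzero tangent vector at each $q_i$. Let $\cV$ be the stack of those for which $\omega_D(\sum p_k+\sum c_iq_i)$ is ample. It is smooth of dimension $3h-3+|P|+2|Q|$. For a single point $q_i$, the following description is essentially in \cite{DLPV} and \cite[Section 4]{Per}.

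\begin{lemma}\label{lem:vectors}
The stack $\cV$ is as follows.
\begin{enumerate}
\item If $2h-2+|P|+|Q|>0$, it is the vector bundle $\bigoplus_{i\in Q}T_{q_i}$ over $\Mbar_{h,P\sqcup Q}$. Along the zero section, each $q_i$ is the only marked point of a rational tail.
\item If $h=0$, $P=\emptyset$ and $|Q|=2$, it is $\mathbb A^1$. The origin corresponds to two lines meeting in a node.
\item If $h=0$ and $|P|=|Q|=1$, it is a point.
\item If $h=0$, $P=\emptyset$ and $Q=\{i\}$, it is $B\ga$ for $c_i\geq3$ and is empty for $c_i=2$.
\end{enumerate}
In (1) and (2), rescaling the tangent vectors acts linearly on the fibres, and the identifications are compatible with relabelling the points.
\end{lemma}

\begin{proof}
By ampleness, a smooth rational component with at most two special points contains some $q_i$. In cases (3) and (4) this forces $D=\PP^1$, and the claims are clear.

In case (1), the unstable components are therefore rational tails carrying a single point $q_i$. With its tangent vector, such a tail has no moduli and no automorphisms. Let $V$ be the total space of $\bigoplus T_{q_i}$. Stabilizing and pushing forward the tangent vectors defines $\alpha\colon\cV\to V$, which is an equivalence on groupoids of $\CC$-points. In particular $\cV$ is Deligne--Mumford.

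We construct a section $\beta$ of $\alpha$. On the universal stable curve over $V$, let $z$ be a local coordinate at $q_i$, and write the tautological vector as $v\,\partial_z$. Blow up the ideal $(z,v)$, which does not depend on $z$. Then $t=z/v$ is a coordinate at the strict transform of $q_i$. The vector $\partial_t$ there does not depend on $z$ either, and it maps to $v\,\partial_z$. Doing this for all $i$ gives $\beta$. Being a section, $\beta$ is unramified. It is then \'etale, as both stacks are smooth of the same dimension. An \'etale morphism which is an equivalence on $\CC$-points is an isomorphism.

In case (2), take the projective conic $xy=v$ over the $v$-line, with local coordinates $1/x$ and $1/y$ at its two points at infinity. The resulting morphism $\mathbb A^1\to\cV$ is an equivalence on $\CC$-points. It is unramified at $v=0$, because the node is smoothed to first order. It is unramified elsewhere, because $v$ is recovered from the natural pairing of the two tangent lines. We conclude as before. The last assertion is clear from the constructions.
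\end{proof}

\section{The substack of curves of a given type}\label{sec:3}

Fix a nonempty type $\tau=(\sigma_1,\dots,\sigma_s)$, and let $B$ be the set of all branches of the $\sigma_j$. The normalization of the graded ring $O_\tau=\prod_j\CC[x,y]/(f_{\sigma_j})$ is $\prod_{i\in B}\CC[t_i]$, with $t_i$ homogeneous of degree $w_i>0$. We denote by $\delta(\tau)$ the codimension of $O_\tau$ in it, and by $\prod(t_i^{c_i})$ the conductor. Since no $\sigma_j$ is a node, $c_i\geq2$ for all $i$.

\subsection{Automorphisms of the singularities}

Put $\ell=\max c_i$. The automorphism group of $\prod\CC[t_i]/(t_i^\ell)$ is $J\rtimes M$. Here $J$ is the unipotent group of automorphisms that are the identity to first order, and $M$ is the group of substitutions $t_i\mapsto\lambda_it_{\pi(i)}$ with $\pi$ a permutation of $B$. Let $G_\tau\subset J\rtimes M$ be the stabilizer of the image $\overline O_\tau$ of $O_\tau$, and let $R_\tau=G_\tau\cap M$. The grading defines $\gamma\colon\gm\to R_\tau$.

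\begin{lemma}\label{lem:group}
We have $G_\tau=(G_\tau\cap J)\rtimes R_\tau$, and $\gamma$ is central in $R_\tau$. The identity component of $R_\tau$ is the torus of rank $s$ generated by the gradings of the $s$ factors.
\end{lemma}

\begin{proof}
Let $\phi\in G_\tau$, and write $\phi(t_i)=\sum_{k\geq1}a_{ik}t_{\pi(i)}^k$. Any lift of $\phi$ to $\prod\CC[[t_i]]$ preserves the completion of $O_\tau$. So the branches $i$ and $\pi(i)$ belong to isomorphic singularities, have the same multiplicity, and satisfy $c_i=c_{\pi(i)}$.

This gives $w_i=w_{\pi(i)}$. Indeed, all branches of $A_r$ have the same degree, and the same holds for $D_4$. For $E_7$, and for $D_r$ with $r$ odd, the two branches have different multiplicities. For $D_r$ with $r\geq6$ even, the branch $x=0$ has $c_i=2$, while the other two have $c_i=r/2$ and equal degrees.

Conjugation by $\gamma(\lambda)$ therefore multiplies $a_{ik}$ by $\lambda^{(k-1)w_i}$. Hence $\gamma$ commutes with $R_\tau$. Letting $\lambda\to0$, we see that the linear part of $\phi$ lies in the closed subgroup $G_\tau$. This gives the semidirect product.

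Finally, suppose that a torus of rank at least $2$ acts faithfully on one of the singularities. It acts faithfully on the cotangent space, so in suitable coordinates the equation is a reduced monomial. The singularity is then a node, which is excluded.
\end{proof}

We denote by $\Gamma_\tau$ the group of permutations of $B$ induced by $R_\tau$. For a single singularity it is $S_3$ for $D_4$, it is $S_2$ for $A_r$ with $r$ odd and for $D_r$ with $r\geq6$ even, and it is trivial otherwise. If $\sigma$ occurs $k_\sigma$ times in $\tau$, then $R_\tau=\prod R_\sigma\wr S_{k_\sigma}$ and $\Gamma_\tau=\prod\Gamma_\sigma\wr S_{k_\sigma}$.

\subsection{Description of $\cA_\tau$}

\begin{definition}\label{def:shape}
A \emph{shape} is a partition of $\{1,\dots,n\}\sqcup B$ into nonempty blocks $v$, each with a genus $h_v\geq0$, such that:
\begin{itemize}
\item the graph whose vertices are the blocks and the $\sigma_j$, and whose edges are the branches, is connected;
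\item $g=1+\delta(\tau)+\sum_v(h_v-1)$;
\item no block of genus $0$ consists of a single branch $i$ with $c_i=2$.
\end{itemize}
A block is \emph{stable} if $2h_v-2+|v|>0$. We set
\[
\Mbar_\tau=\coprod_{\text{shapes}}\ \prod_{v\text{ stable}}\Mbar_{h_v,v},\qquad\cZ_\tau=[\Mbar_\tau/R_\tau],
\]
where $R_\tau$ acts through $\Gamma_\tau$ by relabelling. We also put $\Mbar_\emptyset=\cZ_\emptyset=\Mbar_{g,n}$.
\end{definition}

Let $\cE_\tau$ be the stack whose objects over $S$ are the following data:
\begin{itemize}
\item a proper nodal curve $D\to S$, possibly disconnected, with disjoint smooth sections $p_1,\dots,p_n$ and $q_i$ for $i\in B$;
\item identifications $\cO_D/\cO_D(-\ell q_i)\simeq\cO_S[t_i]/(t_i^\ell)$ under which $q_i$ is $t_i=0$.
\end{itemize}
We require that the connected components of each fibre, with their genera and marked points, form a shape, and that $\omega_D(\sum p_k+\sum c_iq_i)$ is relatively ample. The stack $\cE_\tau$ is smooth, and $J\rtimes R_\tau$ acts on it.

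Given such data, we pinch $D$ to the curve $C$ whose functions are the functions on $D$ with jet in $\cO_S\otimes\overline O_\tau$; see \cite{Fer}. If $\nu\colon D\to C$ is the natural map, then $\nu_*\cO_D/\cO_C$ is free over $\cO_S$. So $C$ is flat over $S$ and its formation commutes with base change. The fibres of $C$ are connected, of genus $g$ and of type $\tau$. They are $\cS$-stable because $\nu^*\omega_C=\omega_D(\sum c_iq_i)$.

\begin{proposition}\label{prop:crimp}
Pinching defines an isomorphism $[\cE_\tau/G_\tau]\simeq\cA_\tau$.
\end{proposition}

\begin{proof}
Both stacks are smooth, so it is enough to construct a quasi-inverse on objects over smooth schemes $S$. Let $C\to S$ be an object of $\cA_\tau$. By Proposition~\ref{prop:strata}, near each non-nodal singular point $C$ is \'etale locally isomorphic to $S\times\{f_\sigma=0\}$. Hence the non-nodal singular locus, with its reduced structure, is finite \'etale over $S$. The normalization $D$ of $C$ along this locus is a family of nodal curves.

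\'Etale locally on $S$, we can label the preimages $q_i$ and choose jets under which $\cO_C$ corresponds to $\cO_S\otimes\overline O_\tau$. Two choices differ by a unique section of $G_\tau$. So the choices form a $G_\tau$-torsor over $S$ with an equivariant morphism to $\cE_\tau$, and pinching gives back $C$. Conversely, an object $D$ of $\cE_\tau(S)$ is smooth along the $q_i$. It is therefore the normalization of its pinching along the non-nodal locus.
\end{proof}

\subsection{The gluing morphism}

The reductive group $R_\sigma$ acts by graded automorphisms on $\CC[x,y]/(f_\sigma)$. After a homogeneous change of coordinates, we may assume that it acts linearly on $x,y$. Then $f_\sigma$ is semi-invariant, with character $\chi$ say. We choose $T_\sigma$ stable under $R_\sigma$, and twist the action on it by $\chi^{-1}$. This makes the family $f_\sigma+h=0$ equivariant. Up to a common sign, $\gamma$ acts on $T_\sigma$ with the weights of $\sigma$.

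Following Pinkham, we homogenize $f_\sigma+h$ with an invariant variable $z$ of degree $1$. We obtain a flat $R_\sigma$-equivariant family of curves
\[
Y_\sigma\subset\PP(\deg x,\deg y,1)\times T_\sigma.
\]
The locus $z=0$ consists of constant sections $\infty_i$, one for each branch. The fibres are smooth there. Indeed, $f_\sigma$ is reduced, so their punctured affine cones are smooth along $z=0$, and a quotient of a smooth surface by $\gm$ is normal. The normalization of the central fibre is a disjoint union of lines with affine coordinates $t_i$.

Take a point $(D_v)$ of $\Mbar_\tau$ and a point $(h_j)$ of $T_\tau$. Form the disjoint union of the stable curves $D_v$ and of the fibres of $Y_{\sigma_j}$ over $h_j$. For each block $v$, do the following:
\begin{itemize}
\item if $v$ is stable, glue $\infty_i$ to the point of $D_v$ labelled $i$, for each $i\in v\cap B$;
\item if $v$ has genus $0$ and consists of two branches $i,i'$, glue $\infty_i$ to $\infty_{i'}$;
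\item if $v$ has genus $0$ and consists of a branch $i$ and a marking $k$, put $p_k=\infty_i$;
\item if $v$ has genus $0$ and consists of one branch, do nothing.
\end{itemize}
All gluings are nodal. The result is an $R_\tau$-equivariant family of pointed curves over $\Mbar_\tau\times T_\tau$. We denote by $\cN_\tau=[(\Mbar_\tau\times T_\tau)/R_\tau]$ the quotient of its base. It is a vector bundle of rank $\mu(\tau)$ over $\cZ_\tau$.

\begin{proposition}\label{prop:gluing}
Let $\tau=\tau_j$ with $j\geq1$. The family above defines a morphism $\xi_\tau\colon\cN_\tau\to\cU_j$. The schematic preimage of $\cA_\tau$ is the zero section, and $\cZ_\tau\to\cA_\tau$ is an $A^*$-equivalence for every $\Lambda$.
\end{proposition}

\begin{proof}
Over $\Mbar_\tau\times\{0\}$, normalize the non-nodal points and take the jets of the coordinates $t_i$. The ampleness condition holds by Definition~\ref{def:shape}, because $c_i\geq2$. So we get an $R_\tau$-equivariant morphism $\zeta\colon\Mbar_\tau\to\cE_\tau$, whose pinching is our family. In particular these fibres lie in $\cA_\tau$.

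The locus of $\Mbar_\tau\times T_\tau$ where the fibre lies in $\cU_j$ is open and invariant under $\gamma$. It contains the zero section and the weights are positive, so it is everything. The family induces the miniversal deformations of the $\sigma_j$. The claim on the preimage of $\cA_\tau$ therefore follows from Proposition~\ref{prop:strata} and its proof.

By Proposition~\ref{prop:crimp}, the morphism $\cZ_\tau\to\cA_\tau$ is the composition
\[
[\Mbar_\tau/R_\tau]\xrightarrow{\ \zeta\ }[\cE_\tau/R_\tau]\longrightarrow[\cE_\tau/G_\tau].
\]
The second arrow is an $A^*$-equivalence by Lemma~\ref{lem:group}.

For the first, let $\cV_\tau=[\cE_\tau/J]$. Here only a nonzero tangent vector is kept at each $q_i$, so $\cV_\tau$ is a disjoint union, indexed by the shapes, of products of the stacks of Lemma~\ref{lem:vectors}. Let $\cV'_\tau\to\cV_\tau$ be the affine bundle given by choosing a point different from $q_i$ on each connected component that falls under case (4). By that lemma, $\cV'_\tau$ is an $R_\tau$-equivariant vector bundle over $\Mbar_\tau$. We have an equivariant commutative diagram
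\[
\begin{tikzcd}
\Mbar_\tau\arrow[r,"\zeta"]\arrow[d,"0"']&\cE_\tau\arrow[d]\\
\cV'_\tau\arrow[r]&\cV_\tau.
\end{tikzcd}
\]
After dividing by $R_\tau$, the three arrows other than $\zeta$ are $A^*$-equivalences. Hence $\zeta$ is one too.
\end{proof}

\section{The Chow ring for simple singularities}\label{sec:4}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\cS$ be an open class of simple singularities, let $j\geq1$ and put $\tau=\tau_j$. For every $\Lambda$, including $\Lambda=\ZZ$, the gluing morphism induces a surjection
\[
A^*(\cU_j)\longrightarrow A^*(\cU_{j-1})\times_{A^*(\cN_\tau^\circ)}A^*(\cZ_\tau).
\]
Suppose that $|W_\sigma|$ is invertible in $\Lambda$ for every non-nodal singularity $\sigma$ that occurs in $\MS$. Then the following hold.
\begin{enumerate}
\item This surjection is an isomorphism of rings, and $A^*(\cN_\tau^\circ)=A^*(\cZ_\tau)/(e(\cN_\tau))$.
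\item The sequence $0\to A^{*-\mu(\tau)}(\cZ_\tau)\to A^*(\cU_j)\to A^*(\cU_{j-1})\to0$ is exact.
\item The restriction $A^*(\MS)\to\prod_{j\geq0}A^*(\cZ_{\tau_j})$ is injective.
\item The localization sequence
\[
0\to\CH_*(\MS\smallsetminus\Mbar_{g,n})_\Lambda\to\CH_*(\MS)_\Lambda\to\CH_*(\Mbar_{g,n})_\Lambda\to0
\]
is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:gluing}, Lemma~\ref{lem:patch} applies to $\xi_\tau$ and gives the surjection. The homomorphism $\gamma$ is central in $R_\tau$ and acts trivially on $\Mbar_\tau$. Under the hypothesis on $\Lambda$, its weights on $\cN_\tau$ are invertible by Remark~\ref{rem:weights}. So $e(\cN_\tau)$ is not a zero divisor by Lemma~\ref{lem:euler}, and Lemma~\ref{lem:patch} gives (1) and (2). Statement (3) follows from (1) by induction.

For (4), we show by induction that $\CH_*(\cU_j\smallsetminus\cU_0)_\Lambda\to\CH_*(\cU_j)_\Lambda$ is injective. A class in the kernel restricts to zero on $\cU_{j-1}\smallsetminus\cU_0$ by the inductive hypothesis. It therefore comes from $\cA_{\tau_j}$, and it vanishes by (2).
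\end{proof}

\begin{corollary}\label{cor:formula}
Let $\cS$ be an open class of simple singularities and take $\Lambda=\QQ$. Then
\[
A^k(\MS)\simeq\bigoplus_{\tau=(\sigma_1,\dots,\sigma_s)}\Big(A^*(\Mbar_\tau)[\theta_1,\dots,\theta_s]\Big)^{\Gamma_\tau}_{k-\mu(\tau)},
\]
where the $\theta_j$ have degree $1$ and are permuted by $\Gamma_\tau$ as the $\sigma_j$ are. The cohomology of $\MS$ is pure. If the rational cycle class map is bijective for every $\Mbar_\tau$, then it is bijective for $\MS$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:group}, the identity component of $R_\tau$ is a torus of rank $s$. It acts trivially on $\Mbar_\tau$, and $R_\tau$ acts on it by permuting the gradings of the factors. Hence $A^*(\cZ_\tau)$ is the ring of invariants in the statement, and the formula follows from Theorem~\ref{thm:main}(2).

Each $\Mbar_\tau$ is a smooth proper Deligne--Mumford stack, so $\cZ_\tau$ has pure cohomology. The sequences
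\[
0\to H^{k-2\mu(\tau_j)}(\cZ_{\tau_j})(-\mu(\tau_j))\to H^k(\cU_j)\to H^k(\cU_{j-1})\to0
\]
respect mixed Hodge structures and cycle classes. Purity follows by induction, and the last claim follows from the five lemma.
\end{proof}

\begin{remark}
As a check, take $\Mtilde_2^5$. The types that occur are $\emptyset$, $A_2$, $A_3$, $A_4$, $A_5$ and $(A_2,A_2)$. We have $\Mbar_{A_2}=\Mbar_{1,1}$, and $\Mbar_\tau$ is a point for the last four. So the Hilbert series of the rational Chow ring is
\[
1+2q+2q^2+q^3+\frac{q^2(1+q)+q^3+q^4+q^5}{1-q}+\frac{q^4}{(1-q)(1-q^2)}
=\frac{(1-q^7)+q}{(1-q)(1-q^2)}.
\]
The right-hand side is what the usual decomposition gives. The term $1-q^7$ comes from the nonzero binary sextics modulo $\GL_2$, and the term $q$ from the divisor of curves with a separating node.
\end{remark}

\section{Non-simple singularities}\label{sec:5}

In this section $\cS$ is an open class containing a non-simple singularity, and $g\geq5$. We use two families of reduced weighted homogeneous equations $f(x,y)$, with $\deg x=1$, $\deg y=b$ and $\deg f=d$:
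\[
X_9:\ (b,d)=(1,4),\qquad J_{10}:\ (b,d)=(2,6).
\]
In both cases $f$ is a product of $d/b$ distinct linear forms in $x^b$ and $y$. For $J_{10}$, none of them is a multiple of $x^2$, as $f$ is reduced. So $f$ determines four distinct points of $\PP^1$: its branches and, for $J_{10}$, the point $x^2=0$.

\begin{lemma}\label{lem:adjacent}
The class $\cS$ contains a singularity from one of these two families.
\end{lemma}

\begin{proof}
In suitable coordinates, a non-simple singularity has a polynomial equation $f$ in $(x,y)^4$ or in $(x^2,y)^3$; see \cite[Section I.2.4]{GLS}. Let $f_0$ be a general form of weighted degree $d$ for the corresponding grading. For general $\varepsilon$, the singularity of $f+\varepsilon f_0$ at the origin lies in $\cS$ by openness, and its part of degree $d$ is reduced. The Milnor algebra of this part vanishes above degree $2d-2-2b=d$. So, by Arnold's normal form for semi-quasi-homogeneous functions \cite[Section 12]{AGV}, the terms of higher degree can be removed by a change of coordinates.
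\end{proof}

Fix such a singularity $f=0$, and let $Y$ be its closure in $\PP(1,b,1)$. It is a union of $d/b$ smooth rational curves. For $X_9$ it has genus $3$, and for $J_{10}$ it has genus $4$. Take a smooth $n$-pointed curve of genus $g-4$. Attach it to $Y$ by nodes, at two of the points at infinity for $X_9$ and at one of them for $J_{10}$.

The resulting curve $C_0$ has genus $g$. It is $\cS$-stable, since $g-4\geq1$ and $\omega_Y$ has degree $b$ on each component of $Y$. The grading defines an action of $\gm$ on $C_0$ which is trivial on the attached curve.

Write $\MS=[X/\GL_N]$ as in Proposition~\ref{prop:quotient}, and let $\TT\subset\GL_N$ be the diagonal torus. A basis of eigenvectors of $H^0(C_0,L^{\otimes4})$ gives a point $x_0\in X$ fixed by a homomorphism $\gamma\colon\gm\to\TT$. Let $F$ be the connected component of the fixed locus $X^\gamma$ through $x_0$. It is smooth, closed in $X$ and stable under $\TT$. The universal curve $C\to F$ carries a fibrewise action of $\gm$.

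\begin{proposition}\label{prop:unit}
There is a non-constant $\TT$-invariant unit $u$ on $F$.
\end{proposition}

\begin{proof}
We call a point of a fibre a \emph{vertex} if it is fixed and singular, and its cotangent space has weights $1$ and $b$. The curve $C_0$ has exactly one vertex. We first show that the set $\Xi\subset C$ of vertices is a section of $C\to F$.

On the fixed locus of $C$, the sheaf $\Omega_{C/F}$ splits into weight spaces. Their ranks are upper semicontinuous, and they add up to at most $2$ because the singularities are planar. Hence $\Xi$ is closed.

Let $p$ be a vertex over $z\in F$. Lift an eigenbasis of its cotangent space to semi-invariant functions $x,y$. By flatness,
\[
\widehat\cO_{C,p}\simeq\widehat\cO_{F,z}[[x,y]]/(\tilde f),
\]
and we can take $\tilde f$ semi-invariant. As the weights are positive, $\tilde f$ is a weighted homogeneous polynomial with coefficients in $\widehat\cO_{F,z}$. Its degree is larger than $b$, because the fibre is reduced and singular at $p$. So $\tilde f\in(x,y)^2$. Near $p$, the fixed locus is thus $x=y=0$; it is \'etale over $F$ and consists of vertices. It follows that $\Xi\to F$ is finite \'etale, and it has degree one.

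Let $\bigoplus P_k$ be the graded $\cO_F$-algebra of semi-invariant functions on the formal neighbourhood of $\Xi$. Locally it is $\cO_F[x,y]/(\tilde f)$. The degree of $\tilde f$ is locally constant, so it is $d$ everywhere. Every fibre therefore has a vertex in the same family as $C_0$. The four points attached to it form a divisor $Q$ in the $\PP^1$-bundle $\PP(P_b)$, finite \'etale over $F$.

Next we divide these four points into two pairs. \'Etale locally on $F$, the polynomial $\tilde f$ splits into factors that define smooth curves over $F$. So the normalization $C'$ of $C$ along $\Xi$ is proper and flat over $F$, and its fibres are the partial normalizations at the vertices. These fibres are reduced. Their connected components are therefore parametrized by a finite \'etale cover of $F$, on which the arithmetic genus is locally constant.

Call a branch \emph{free} if the connected component that contains it has genus $0$. The free branches form an open and closed subscheme of $Q$. It has degree two over $F$, as this is true at $x_0$. Put the two free points at $0$ and $\infty$, and the other two at $1$ and $\lambda$. Then $\lambda\neq0,1$ is well defined up to inversion. Hence
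\[
u=(\lambda-1)^2/\lambda
\]
is a unit on $F$. It is invariant under $\TT$, because $\TT$ acts on $C\to F$ and commutes with $\gamma$.

Finally, vary the coefficients of $f$ in the construction of $C_0$. By openness of $\cS$, we get a family of $\cS$-stable curves with $\gm$-action near $C_0$, in which $\lambda$ is not constant. Choosing bases of the weight spaces lifts this family locally to $F$. So $u$ is not constant.
\end{proof}

\begin{theorem}\label{thm:converse}
For an open class $\cS$ of plane curve singularities, the following are equivalent.
\begin{enumerate}
\item Every singularity in $\cS$ is simple.
\item The cohomology of $\MS$ is pure for all $g$ and $n$.
\item The cohomology of $\MS$ is pure for some $g\geq5$ and some $n$.
\end{enumerate}
If they fail and $g\geq5$, then $H^{2k+1}(\MS,\QQ)$ contains a copy of $\QQ(-k-1)$ for infinitely many $k$.
\end{theorem}

\begin{proof}
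Corollary~\ref{cor:formula} shows that (1) implies (2), and (2) implies (3). It remains to prove the last assertion when (1) fails.

The unit of Proposition~\ref{prop:unit} is a morphism $[F/\TT]\to\gm$. Let $\eta\in H^1([F/\TT],\QQ)$ be the pullback of a generator of $H^1(\gm,\QQ)=\QQ(-1)$. Since $u$ is not constant, it has a zero or a pole along some boundary divisor of a smooth compactification of $F$. So $\eta$ is nonzero on a small loop around that divisor.

Let $i\colon F\hookrightarrow X$ be the inclusion, $c$ its codimension and $\cN$ its normal bundle. The weights of $\gamma$ on $\cN$ are nonzero. Let $\theta$ be the first Chern class of a character of $\TT$ which is nontrivial on $\gamma$. By Lemma~\ref{lem:euler}, for every $m\geq0$ we have
\[
i^*i_*(\theta^m\eta)=e(\cN)\,\theta^m\eta\neq0.
\]
Hence $i_*(\theta^m\eta)$ spans a copy of $\QQ(-c-m-1)$ in $H^{2c+2m+1}([X/\TT],\QQ)$.

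The morphism $[X/\TT]\to\MS$ is a flag bundle. So this cohomology group is a direct sum of mixed Hodge structures $H^{2(c+m-a)+1}(\MS,\QQ)(-a)$, with $0\leq a\leq\binom N2$. Our class has a nonzero projection to one of them. This gives the claim for $k=c+m-a$, and $k$ tends to infinity with $m$.
\end{proof}

\end{document}
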